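\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\VSP}{VSP}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{}^t}

\begin{document}

\title[Abelian surfaces with a symmetric theta structure]{The birational classification of moduli of abelian surfaces with a symmetric theta structure}
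\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the moduli spaces of $(d_1,d_2)$-polarized abelian surfaces with a symmetric theta structure and a theta characteristic, for all types and both parities. Seventeen of them are rational, three are unirational but not rational, and all the others are of general type, with generically finite canonical map. The main tool is a determinant of third order theta constants, which produces cusp forms of weight three.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The birational geometry of moduli of polarized abelian surfaces has been approached from two sides. When the degree is small one can write down the equations of the surfaces. In this way the moduli space $\A_2(1,d)^{lev}$ of $(1,d)$-polarized surfaces with canonical level structure has been shown to be unirational for $5\leq d\leq 12$ \cite{HM,MS,GP1,GP3,GP4}. When the degree is large one uses modular forms. Gritsenko \cite{Gri} constructed canonical forms for all but twenty values of $d$, and $\A_2(1,p)^{lev}$ is of general type for primes $p\geq 37$ \cite{HS,Gri}, as is the space without level structure \cite{Er}. By Borisov \cite{Bor}, only finitely many subgroups of finite index of $Sp_4(\Z)$ give a threefold that is not of general type.

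Bolognesi and Massarenti \cite{BM16} introduced the finite covers of $\A_2(d_1,d_2)^{lev}$ on which theta constants are defined. For $d_1$ odd these are the spaces $\A_2(d_1,d_2)^{-}_{sym}$ and $\A_2(d_1,d_2)^{+}_{sym}$ of surfaces with a symmetric theta structure and an odd, respectively even, theta characteristic. For $d_1$ even there is a single space, which we denote by $\A_2(d_1,d_2)^{+}_{sym}$. Their main theorem concerns nine of the odd spaces $\A_2(1,d)^-_{sym}$. It gives rationality for $d=9,10$, unirationality and irrationality for $d=8,12$, rational connectedness for $d=7$, general type for $d=16$, and projective models for $d=11,13,14$. In \cite{BM18} they proved that $\A_2(1,7)^-_{sym}$ is unirational, and asked about the birational geometry of $\A_2(1,7)^+_{sym}$ and of the space $\A_2(1,7;2,2)$ of surfaces with both a canonical and a full level two structure.

In this paper we treat all types and both parities. The results of Sections \ref{secgt} and \ref{secrat}, together with the known cases, give the following classification.

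\begin{theoremn}\label{main}
Let $d_1,d_2$ be positive integers with $d_1|d_2$.
\begin{itemize}
\item[-] $\A_2(d_1,d_2)^-_{sym}$ is rational for the types $(1,d)$ with $d\in\{1,2,3,4,5,6,9,10\}$, and for the type $(3,3)$.
\item[-] $\A_2(1,d)^-_{sym}$ is unirational but not rational for $d\in\{7,8,12\}$.
\item[-] $\A_2(d_1,d_2)^+_{sym}$ is rational for the types $(1,d)$ with $d\leq 7$, and for the type $(2,2)$.
\item[-] Every other space $\A_2(d_1,d_2)^{\pm}_{sym}$ is of general type. More precisely, the canonical map of a smooth projective model is generically finite onto its image.
\end{itemize}
\end{theoremn}

Thus a space is of general type exactly when its theta-null map has at least five coordinates, with the single exception of $\A_2(1,12)^-_{sym}$. The threshold is lower than for level structures alone: for instance $\A_2(1,8)^+_{sym}$ and $\A_2(1,11)^-_{sym}$ are of general type, although they cover unirational threefolds. For the type $(1,7)$ we obtain the following description.

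\begin{theoremn}\label{main7}
\leavevmode
\begin{itemize}
\item[-] $\A_2(1,7)^-_{sym}$ is birational to the smooth divisor of bidegree $(2,2)$ in $\P^2\times\P^2$ defined by the second polar of the Klein quartic.
\item[-] The theta-null map $\A_2(1,7)^+_{sym}\dashrightarrow\P^3$ is birational.
\item[-] $\A_2(1,7;2,2)$ is of general type.
\end{itemize}
\end{theoremn}

The parts of Theorem \ref{main} that we quote are the odd cases $d=8,9,10,12$ \cite[Theorem 2]{BM16}, the unirationality of $\A_2(1,7)^-_{sym}$ \cite[Theorem 4.2]{BM18}, the rationality of $\A_2(3,3)^-_{sym}$ \cite{Bo}, and the classical fact that $\A_2(2,2)^+_{sym}$ is birational to $\P^3$ \cite{DO}. The case $(1,1)$ is classical too, and we recall its short proof.

As in \cite{Gri,GH}, canonical forms are obtained from cusp forms of weight three through Freitag's extension theorem. Our cusp forms, however, are not constructed by lifting. On a principally polarized abelian surface the even third order theta functions span a space of dimension five. Evaluating them at five torsion points gives a determinant of weight $5/2$, whose multiplier turns out to be inverse to that of the theta constants. Its products with theta constants have weight three, so no analysis of singularities or of the boundary is needed. The invariance of this determinant is akin to the special invariants of the Weil representation in \cite{MuS}. When $3|d_1$ we use instead Jacobian determinants of theta functions, a classical construction \cite{SM}, similar to the brackets of Jacobi forms in \cite{GH}.

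\subsection*{Plan of the paper}
Section \ref{secpre} fixes notation, describes the arithmetic groups, and proves the algebraic independence of suitable theta constants. In Section \ref{seccusp} we construct the cusp forms, and in Section \ref{secgt} we deduce the general type statements. Section \ref{secrat} deals with the types $(1,d)$, $d\leq 7$, by means of genus two curves and of the equations of abelian surfaces.

\section{Notation and Preliminaries}\label{secpre}

We work over $\C$, and refer to \cite{BL,BM16} for theta structures. We write $\e(t)=\exp(2\pi i t)$ and $Z[n]=\T nZn$.

\subsection{Theta functions}
For $m=(\alpha,\beta)\in\Q^2\times\Q^2$ and $(Z,z)\in\HH_2\times\C^2$ let
$$\theta[m](Z,z)=\sum_{n\in\alpha+\Z^2}\e\big(\tfrac12Z[n]+n\cdot(z+\beta)\big).$$
Changing $m$ by an integer vector multiplies $\theta[m]$ by a constant, and
\begin{equation}\label{shift}
\theta[m](Z,z)=\e\big(\tfrac12Z[\alpha]+\alpha\cdot(z+\beta)\big)\,\theta[0](Z,z+Z\alpha+\beta).
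\end{equation}
For $\gamma=\left(\begin{smallmatrix}\mathbf A&\mathbf B\\ \mathbf C&\mathbf D\end{smallmatrix}\right)\in Sp_4(\Z)$ put
$$\gamma^*f(Z,z)=f\big(\gamma Z,\T(\mathbf CZ+\mathbf D)^{-1}z\big),\quad j_\gamma=\det(\mathbf CZ+\mathbf D),\quad E_\gamma=\e\big(\tfrac12\,\T z(\mathbf CZ+\mathbf D)^{-1}\mathbf Cz\big).$$
The transformation formula \cite[Section 8.6]{BL} says that there is $h_\gamma\in\frac12\Z^4$ such that
\begin{equation}\label{transf}
\gamma^*\theta[m]=c\,j_\gamma^{1/2}E_\gamma\,\theta[m']\qquad\text{whenever } m'\equiv\T\gamma m+h_\gamma \bmod\Z^4.
\end{equation}
Here $c$ is a nonzero constant depending on $\gamma,m,m'$, and $c^8=1$ if $m\in\frac12\Z^4$.

\subsection{The moduli spaces and their arithmetic groups}
Let $D=\diag(d_1,d_2)$ and $K=D^{-1}\Z^2/\Z^2$. In the \emph{even case} put $\eps=0$. In the \emph{odd case}, which occurs only for $d_1$ odd, put $\eps=(\frac12,0)$. Let $\delta=d_1\eps$, and for $a\in K$ define
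$$m_a=(\eps+a,\delta),\qquad \theta_a=\theta[m_a],\qquad x_a(Z)=\theta_a(Z,0).$$
Then $\theta_a(Z,-z)=\pm\theta_{-a}(Z,z)$, where the sign is the parity. The $\theta_a$ are a basis of the sections of a symmetric line bundle $L_Z$ of that parity on $A_Z=\C^2/(Z\Z^2+D\Z^2)$. The translations by $ZD^{-1}\Z^2$ and by $\Z^2$ lift to operators that, respectively, permute and rescale this basis as in the Schr\"odinger representation. This defines a symmetric theta structure $\Psi_Z$, and the $x_a$ are the coordinates of the theta-null map.

The space $\A_2(d_1,d_2)^\pm_{sym}$ is irreducible \cite[Theorem 1]{BM16}, and it parametrizes the isomorphism classes of the triples $(A_Z,L_Z,\Psi_Z)$. We will also use the principally polarized quotient $B_Z=\C^2/(Z\Z^2+\Z^2)$ of $A_Z$, and the divisor $\Xi$ of $\theta_0$ on $B_Z$.

\begin{Lemma}\label{group}
We have $\A_2(d_1,d_2)^\pm_{sym}=\HH_2/\Gamma$, where $\Gamma$ is the group of the $\gamma\in Sp_4(\Z)$ such that
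$$\gamma^*\theta_a=\kappa\,j_\gamma^{1/2}E_\gamma\,\theta_a\qquad\text{for all } a\in K,$$
with $\kappa$ independent of $a$. Moreover $\kappa^8=1$, and $\Gamma$ fixes $\Xi$ and the points $Za\in B_Z$, $a\in K$.
\end{Lemma}
\begin{proof}
An isomorphism of triples respects the subgroup $\Z^2/D\Z^2$ of $K(L)$. So it descends to the principally polarized quotients, and is induced by some $\gamma\in Sp_4(\Z)$. By Schur's lemma it respects the basis $(\theta_a)$ up to a common factor, and \eqref{transf} gives the stated formula. Conversely, the basis up to a common factor determines the triple. Indeed, the lattice of $A_Z$ consists of the periods of $B_Z$ that fix every $\theta_a/\theta_0$, the bundle $L_Z$ is the pull-back of $\mathcal O(\Xi)$, and the theta group acts faithfully on the sections. The last assertions follow from \eqref{transf} and \eqref{shift}, since no nonzero translation preserves $\Xi$.
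\end{proof}

For the type $(1,d)$ we write $\A_d^\pm$ and $\Gamma_d^\pm$, and we write $\theta_k,x_k$ for $a=(0,k/d)$. Let $p\in B_Z$ be the class of $Z\cdot\T(0,1/d)$, let $\widetilde\Gamma_d^\pm\subset Sp_4(\Z)$ be the stabilizer of $\Xi$ and $p$, and let $\R_d^\pm=\HH_2/\widetilde\Gamma_d^\pm$ be the moduli space of the triples $(B,\Xi,p)$.

\begin{Lemma}\label{cyclic}
Each $\gamma\in\widetilde\Gamma^\pm_d$ multiplies $\theta_k/\theta_0$ by $\zeta^{k^2}$, for a root of unity $\zeta=\zeta(\gamma)$. The cover $\A^\pm_d\to\R_d^\pm$ is cyclic, of degree $d$ if $d$ is odd and $2d$ if $d$ is even.
\end{Lemma}
\begin{proof}
By \eqref{transf}, $\gamma$ multiplies $\theta_k/\theta_0$ by a constant $c_k$, and $c_{-k}=c_k$ by parity. The function $g=\theta_1\theta_{-1}/\theta_0^2$ is defined on $B_Z$, and \eqref{shift} gives $\theta_{k+1}\theta_{k-1}/\theta_k^2=g(z+kp)$. Hence $c_{k+1}c_{k-1}/c_k^2=c_1^2$, that is $c_k=\zeta^{k^2}$ with $\zeta=c_1$. From $c_{k+d}=c_k$ we get $\zeta^{2d}=\zeta^{d^2}=1$. The translation $Z\mapsto Z+\diag(0,2d)$ realizes $\zeta=\e(1/d)$, and for $d$ even $Z\mapsto Z+\diag(0,d)$ realizes $\zeta=\e(1/2d)$. Finally $\Gamma_d^\pm$ is the kernel of $\zeta$, and $-I$ lies in $\widetilde\Gamma^\pm_d$ only for $d\leq 2$, in which case it lies in $\Gamma_d^\pm$.
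\end{proof}

\subsection{Independence of theta constants}
We call four functions $F_0,\dots,F_3$ on $\HH_2$ \emph{independent} if the three quotients $F_i/F_0$ are algebraically independent. Fix a positive definite matrix $Y$. The \emph{leading exponent} of a Fourier series $\sum c(T)\e(\tr TZ)$ is the $T$ with $c(T)\neq0$ that minimizes $\tr TY$, when it is unique.

\begin{Lemma}\label{lead}
Four Fourier series whose leading exponents $T_0,\dots,T_3$ are affinely independent are independent.
\end{Lemma}
\begin{proof}
At $Z=itY$, as $t\to\infty$, the form $d\log(F_i/F_0)$ tends to $2\pi i\tr((T_i-T_0)dZ)$.
\end{proof}

Suppose that $\eps+a+\Z^2$ has a shortest vector $n$, unique up to sign, and that $2a\neq 0$ if we are in the odd case. Then the leading exponent of $x_a$ is $\frac12n\,\T n$. Four such exponents are affinely independent if and only if no nonzero quadratic form takes the same value at the four vectors.

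\begin{Lemma}\label{indep}
The following theta constants are independent.
\begin{enumerate}
\item For $d_1=1$: any $x_{k_1},\dots,x_{k_4}$ with $0\leq k_1<\dots<k_4\leq d_2/2$, where in the odd case $0<k_1$ and $k_4<d_2/2$.
\item For $d_1\geq2$ and $d_2\geq4$: the four $x_a$ with $\eps+a=(u_i,k/d_2)$, $i,k\in\{1,2\}$, where $u_1<u_2$ are the two smallest nonnegative elements of $\eps_1+\frac1{d_1}\Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Use the coordinates $(u,l)=(n_1,d_2n_2)$ and the form $Y=(u-tl)^2+Ml^2$, with $t$ irrational and $M\gg0$. The shortest vector for $x_k$ is $(u,k)$, where $u\in\eps_1+\Z$ is nearest to $tk$.

In the even case take $t$ slightly larger than $1/(2k_3)$. The vectors are $(0,k_1)$, $(0,k_2)$, $(1,k_3)$, $(r,k_4)$, with $1\leq r<k_4/k_3$. Let $Au^2+Bul+Cl^2$ take a constant value on them. The first two vectors force $C$ and the constant to vanish, and the last two force $A=B=0$. In the odd case take $t$ slightly larger than $1/k_4$. The vectors are $(\frac12,k_1)$, $(\frac12,k_2)$, $(\frac12,k_3)$, $(\frac32,k_4)$. The first three force $B=C=0$, and the last one forces $A=0$.

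(2) Take $Y=n_1^2-tn_1n_2+n_2^2$ with $t>0$ small. The vectors $(u_i,k/d_2)$ lie in $[0,\frac12]^2$, so they are shortest in their cosets, and unique up to sign. If $Au^2+Buk+Ck^2$ is constant on them, then $Bu_i+3C=0$ for $i=1,2$. So $B=C=0$, and then $A=0$.
\end{proof}

\section{Third order theta functions and cusp forms of weight three}\label{seccusp}

\subsection{The transformation law}
For $\sigma\in\F_3^2$ and $m=(\alpha,\beta)$ let
$$\Theta_\sigma[m](Z,z)=\sum_{n\in\sigma+3\alpha+3\Z^2}\e\big(\tfrac16Z[n]+n\cdot(z+\beta)\big).$$
Let $\Theta[m]$ be the column vector of these nine functions. Let $\Theta^+[m]$ be the column vector of their five sums over the orbits of $\sigma\mapsto-\sigma$.

\begin{Proposition}\label{law}
There is a representation $\rho:Sp_4(\Z)\to GL_9(\C)$ such that, with the same $c$ and $m'$ as in \eqref{transf},
$$\gamma^*\Theta[m]=c^3j_\gamma^{1/2}E_\gamma^3\,\rho(\gamma)\,\Theta[m'].$$
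It induces a representation $\rho^+$ on the five sums, and $\det\rho^+=1$. If $\mathbf A\equiv I$ and $\mathbf B\equiv0 \bmod 3$, then $\rho(\gamma)$ preserves the sum of the nine coordinates.
\end{Proposition}
\begin{proof}
The entries of $f=\Theta[0]/\theta[0]^3$ are linearly independent meromorphic functions on $B_Z$. Completing the square, as in \eqref{shift}, gives
\begin{equation}\label{quot}
\Theta[m](Z,z)=\theta[m](Z,z)^3f(Z,z+Z\alpha+\beta).
\end{equation}
We claim that for every $\gamma$ there are a matrix $\rho(\gamma)$ and a half-period $w_\gamma$ with
\begin{equation}\label{flaw}
\gamma^*f=j_\gamma^{-1}\rho(\gamma)f(Z,z+w_\gamma).
\end{equation}
This property is stable under products and inverses, so it is enough to check it on the generators $T_S:Z\mapsto Z+S$ and $J:Z\mapsto-Z^{-1}$. For $n\equiv\sigma\bmod 3$ we have $\e(S[n]/6)=\e(\frac12n\cdot\diag S)\,\e(-S[\sigma]/3)$. Hence \eqref{flaw} holds for $T_S$, with $w=\frac12\diag S$ and
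$$\rho(T_S)=\diag\big(\e(-S[\sigma]/3)\big).$$
Poisson summation gives
$$J^*\theta[0]=\det(Z/i)^{1/2}E_J\,\theta[0],\qquad J^*\Theta[0]=\det(Z/i)^{1/2}E_J^3\,\mathcal F\,\Theta[0],$$
where $\mathcal F=\frac13(\e(-\sigma\cdot\tau/3))_{\sigma,\tau}$. Since $\det(Z/i)=-j_J$, the claim holds for $J$ with $w=0$ and $\rho(J)=-\mathcal F$. By linear independence $\rho$ is a representation.

Comparing poles, we see that $w_\gamma$ is the half-period with characteristic $h_\gamma$. Moreover $\gamma$ pulls back the torsion section with characteristic $m$ to the one with characteristic $\T\gamma m$. So \eqref{transf}, \eqref{quot} and \eqref{flaw} give the transformation law.

The matrices $\rho(T_S)$ and $\rho(J)$ commute with $\sigma\mapsto-\sigma$, which defines $\rho^+$. The sum of $S[\sigma]$ over $\sigma=(0,0),(1,0),(0,1),(1,1),(1,-1)$ is $3\tr S$, so $\det\rho^+(T_S)=1$. The matrix $\mathcal F$ is the tensor square of the Fourier transform of $\F_3$, which has eigenvalues $1,-1$ on even functions and $\pm i$ on the odd one. So the eigenvalues of $\mathcal F$ on even functions are $1,1,-1,-1,-1$, and $\det\rho^+(J)=1$.

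Finally $\rho(T_{3S})=1$, and the normal closure of the $T_{3S}$ is the principal congruence subgroup of level three \cite{Men}. Hence $\rho$ factors through $Sp_4(\F_3)$. If $\mathbf A\equiv I$ and $\mathbf B\equiv0$, then $\gamma\equiv JT_SJ^{-1}\bmod 3$ for some $S$. The row vector $(1,\dots,1)\rho(J)$ is supported at $\sigma=0$, so it is fixed by $\rho(T_S)$. This proves the last assertion.
\end{proof}

\subsection{The determinant}
For $\mathbf a=(a_1,\dots,a_5)\in K^5$ define
$$\Delta_{\mathbf a}(Z)=\det\big(\Theta^+[m_{a_1}](Z,0),\dots,\Theta^+[m_{a_5}](Z,0)\big).$$

\begin{Proposition}\label{cusp}
For every $a_0\in K$ the product $x_{a_0}\Delta_{\mathbf a}$ is a modular form of weight three for $\Gamma$, with trivial character. If the order of $K/\langle a_0\rangle$ is prime to $3$, it is a cusp form.
\end{Proposition}
\begin{proof}
By Lemma \ref{group} and Proposition \ref{law}, an element of $\Gamma$ multiplies $x_{a_0}$ by $\kappa j_\gamma^{1/2}$ and $\Delta_{\mathbf a}$ by $\kappa^{15}j_\gamma^{5/2}$. Since $\kappa^{16}=1$, the first assertion follows.

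Now let $\gamma\in Sp_4(\Z)$ be arbitrary. The weight three transform of $x_{a_0}\Delta_{\mathbf a}$ is a constant multiple of
$$\theta[m_0'](Z,0)\det\big(\Theta^+[m'_1](Z,0),\dots,\Theta^+[m'_5](Z,0)\big),$$
where $m_i'=(\alpha_i,\beta_i)$ and $\alpha_i\in\T\mathbf Aa_i+\frac12\Z^2$. Every exponent of this Fourier series has the form
$$\tfrac12n_0\T n_0+\tfrac16\sum_{i=1}^5n_i\T n_i,\qquad n_0\in\alpha_0+\Z^2,\quad n_i\in\sigma_i+3\alpha_i+3\Z^2,$$
where $\sigma_1,\dots,\sigma_5$ represent the five orbits in $\F_3^2$.

Suppose that such an exponent is singular. Then a primitive vector $v\in\Z^2$ is orthogonal to $n_0,\dots,n_5$. Let $\Z_{(3)}$ be the ring of rational numbers with denominator prime to $3$, and consider the homomorphism
$$\lambda:K\to\Q/\Z_{(3)},\qquad \lambda(a)=v\cdot\T\mathbf Aa.$$
Orthogonality gives $\lambda(a_0)=0$ and $\lambda(a_i)=-\frac13v\cdot\sigma_i$ for $i\geq1$. The target is a $3$-primary torsion group and $K/\langle a_0\rangle$ has order prime to $3$, so $\lambda=0$. Hence $v\cdot\sigma_i\equiv0\bmod3$ for all $i$. The $\sigma_i$ span $\F_3^2$, so $3$ divides $v$, a contradiction. Thus all exponents are positive definite at every cusp.
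\end{proof}

\begin{Proposition}\label{nonzero}
Some $\Delta_{\mathbf a}$ is not identically zero in each of the following cases.
\begin{itemize}
\item[-] The even case, if $d_1=1$ and $d_2\geq8$, or if $d_1\geq2$ and $d_2\geq4$.
\item[-] The odd case, if $d_1=1$ and $d_2\geq 11$, $d_2\neq12$, or if $d_1\geq5$.
\end{itemize}
\end{Proposition}
\begin{proof}
We must show that the matrix with columns $\Theta^+[m_a](Z,0)$, $a\in K$, has generic rank five. By Proposition \ref{law} applied to $J$, we may replace it by the matrix with columns $\Theta^+[(\eps,\eps+b)](Z,0)$, $b\in K$. Changing the representative of $b$ only rescales a column, so in the odd case we may assume $b_1\in\frac2{d_1}\Z$. Let $N=\Z^2+\Z\eps$. For $n\in N$ the formula $\chi_n(b)=\e(n\cdot b)$ then defines a character of $K$, which is trivial if and only if $n\in DN$.

The row indexed by an orbit $s\subset\F_3^2=N/3N$ is
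$$\sum\e\big(\tfrac16Z[n]+n\cdot\eps\big)\chi_n,$$
where the sum runs over the $n\in\eps+\Z^2$ that reduce to an element of $s$. Suppose that for some $Y$ each of these five sets has a shortest vector $n_s$, unique up to sign. Put $Z=itY$, rescale the rows and let $t\to\infty$. The rows tend to $\chi_{n_s}+\chi_{-n_s}$ in the even case, and to $\chi_{n_s}-\chi_{-n_s}$ in the odd case. It suffices to make these five vectors linearly independent.

In the even case let $f_1,f_2$ be a basis of $\Z^2$, and let $Y$ make it orthonormal. The $n_s$ are
$$0,\quad f_1,\quad f_2,\quad f_2+f_1,\quad f_2-f_1,$$
and we need them to be distinct up to sign modulo $D\Z^2$. If $d_1=1$ take $f_1=(0,1)$, $f_2=(1,3)$. The second coordinates are $0,1,3,4,2$, which suffices for $d_2\geq8$. If $d_1\geq2$ take $f_1=(0,1)$, $f_2=(1,1)$. We get $(0,0),(0,1),(1,1),(1,2),(1,0)$, which suffices for $d_2\geq4$.

In the odd case take the basis $f_1=(\frac12,1)$, $f_2=(\frac32,4)$ of $N$. Then $\eps+\Z^2$ consists of the $uf_1+vf_2$ with $u+v$ odd. For $Y=u^2+4v^2$ the five shortest vectors, up to sign, are
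$$f_1,\quad f_2,\quad f_2+2f_1,\quad f_2-2f_1,\quad 3f_1.$$
They lie in the five different orbits modulo $3$, so they are the $n_s$. We need the ten vectors $\pm n_s$ to be distinct modulo $DN$. Their second coordinates are $\pm1,\pm4,\pm6,\pm2,\pm3$, which are distinct modulo $11$ and modulo every $d_2\geq13$. Moreover, a difference $uf_1+vf_2$ of two of them has either $0<|v|\leq2$, or $v=0$ and $|u|\in\{2,4,6\}$. So it does not lie in $d_1N$ when $d_1\geq5$ is odd.
\end{proof}

\subsection{The case $3|d_1$}
Here $K/\langle a_0\rangle$ never has order prime to $3$, and we need other forms. Put
$$\eta_a=\sum_\sigma\Theta_\sigma[m_a]=\sum_{n\in3\eps+3a+\Z^2}\e\big(\tfrac16Z[n]+n\cdot(z+\delta)\big),$$
and let $[f,g](Z)$ be the Jacobian determinant of $f,g$ with respect to $z$, at $z=0$.

\begin{Proposition}\label{jac}
If $3|d_1$, then for all $a,a',b,b'\in K$ the functions
$$[\theta_a,\theta_{a'}]\,\eta_0(Z,0)^2\qquad\text{and}\qquad[\eta_a,\eta_{a'}]\,x_bx_{b'}$$
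are cusp forms of weight three for $\Gamma$, with trivial character.
\end{Proposition}
\begin{proof}
An element $\gamma\in\Gamma$ fixes the points $Za$ with $a\in\frac13\Z^2$, so $\mathbf A\equiv I$ and $\mathbf B\equiv0\bmod3$. By Proposition \ref{law} we get $\gamma^*\eta_a=\kappa^3j_\gamma^{1/2}E_\gamma^3\eta_a$. We have $[f,g](\gamma Z)=j_\gamma[\gamma^*f,\gamma^*g](Z)$ and $E_\gamma=1+O(|z|^2)$. Hence both functions are multiplied by $\kappa^8j_\gamma^3=j_\gamma^3$.

Any element of $Sp_4(\Z)$ transforms a bracket into a linear combination of brackets of functions $\theta[m]$ or $\Theta_\sigma[m]$. Each term of such a bracket is a multiple of $\det(n,n')\,\e(c(Z[n]+Z[n']))$ with $c>0$, so it vanishes unless its exponent is positive definite. The remaining factors have only positive semidefinite exponents.
\end{proof}

\section{Moduli spaces of general type}\label{secgt}

Let $\Gamma$ be a subgroup of finite index of $Sp_4(\Z)$. By Freitag's theorem \cite[Chapter III]{Fr}, if $F$ is a cusp form of weight three for $\Gamma$, then $F\,dZ_{11}\wedge dZ_{12}\wedge dZ_{22}$ extends to a holomorphic form on every smooth projective model of $\HH_2/\Gamma$. Let $\mathcal K$ be the field generated by the quotients of such cusp forms. If $\mathcal K$ has transcendence degree three, then the canonical map is generically finite, and $\HH_2/\Gamma$ is of general type.

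\begin{Theorem}\label{gt}
The canonical map of a smooth projective model of $\A_2(d_1,d_2)^\pm_{sym}$ is generically finite, except possibly for the following types.
\begin{itemize}
\item[-] In the even case: $(1,d)$ with $d\leq7$, and $(2,2)$.
\item[-] In the odd case: $(1,d)$ with $d\leq10$ or $d=12$, and $(3,3)$.
\end{itemize}
\end{Theorem}
\begin{proof}
Assume first that $3\nmid d_1$. Outside the listed types, Proposition \ref{nonzero} gives a nonzero $\Delta_{\mathbf a}$. By Proposition \ref{cusp}, $\mathcal K$ contains the quotients of all the nonzero $x_a$ for which $K/\langle a\rangle$ has order prime to $3$.

If $d_1\geq2$, the four theta constants of Lemma \ref{indep}(2) satisfy this condition. If $d_1=1$ and $3\nmid d_2$, we use $x_1,x_2,x_3,x_4$. If $d_1=1$, $3|d_2$ and $d_2\geq12$, we use $x_1,x_2,x_4,x_5$. In each case the four functions are independent by Lemma \ref{indep}.

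This leaves $\A_9^+$, where $\mathcal K$ contains the quotients of $x_1,x_2,x_4$. The group $SL_2(\Z/9\Z)$ acts on $\A_9^+$ by changing the theta structure, and it preserves $\mathcal K$. The element $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts on the theta constants, up to a common factor, by the Fourier transform $\hat x_k=\sum_l\e(kl/9)x_l$. The span of the $\hat x_k$ with $3\nmid k$ contains $x_0-x_3$ and $x_1-x_4$. Hence $\mathcal K$ contains the quotients of $x_0-x_3,x_1,x_2,x_4$. Since $x_0-x_3$ has the same leading exponent as $x_0$, these are independent by the proof of Lemma \ref{indep}(1).

Now assume $3|d_1$, and apply Proposition \ref{jac}. In the even case let $a,a'$ be distinct vectors among $(\frac13,0),(0,\frac13),(\frac13,\frac13),(\frac13,-\frac13)$. For $Y=I$ each of the four vectors is the unique shortest one in its coset, and no two are proportional. So $[\theta_a,\theta_{a'}]$ has leading exponent $\frac12(a\T a+a'\,\T a')$. The four matrices $a\T a$ are affinely independent, hence so are four of the six leading exponents. Since $\eta_0(Z,0)\neq0$, Lemma \ref{lead} concludes.

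In the odd case we have $d_2\geq6$. Let $a=(0,1/d_2)$, and take $Y$ as in Lemma \ref{indep}(2). The leading coefficients of the gradients of $\eta_0$ and $\eta_a$ at $z=0$ are nonzero multiples of $(\frac12,0)$ and $(\frac12,3/d_2)$. Indeed, when both $n$ and $-n$ occur their contributions add up, because $\e(2n\cdot\delta)=-1$. Hence $[\eta_0,\eta_a]\neq0$, and $\mathcal K$ contains all quotients of theta constants. We conclude by Lemma \ref{indep}(2).
\end{proof}

\begin{Remark}
If $3\nmid d_2$, the proof shows that the theta-null map factors through the canonical map. For $\A^-_d$ with $d=11,13,14,16$ the former is birational onto its image \cite{BM16}, hence so is the latter.
\end{Remark}

\begin{Proposition}\label{722}
The moduli space $\A_2(1,7;2,2)$ is of general type.
\end{Proposition}
\begin{proof}
Its group consists of the $\gamma\in\Gamma_7^+$ with $\gamma\equiv I\bmod2$. We index theta functions by $k\in\Z/14\Z$. Such a $\gamma$ lies in $\widetilde\Gamma_{14}^+$ and fixes $\theta_2/\theta_0$, so $\zeta(\gamma)^4=1$ in Lemma \ref{cyclic}. By Proposition \ref{law} it multiplies $x_{k_0}\Delta_{k_1,\dots,k_5}$ by $j_\gamma^3\zeta^{k_0^2+3(k_1^2+\dots+k_5^2)}$.

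For $d_2=7$ the proof of Proposition \ref{nonzero} gives rank four, so the columns with indices $0,2,4,6$ are linearly independent. For $d_2=14$ the rank is five, so $\Delta=\Delta_{0,2,4,6,k}\neq0$ for some odd $k$. If $k_0$ is odd, the exponent of $\zeta$ is then divisible by $4$. Thus $x_1\Delta,x_3\Delta,x_5\Delta,x_7\Delta$ are modular forms of weight three with trivial character. They are cusp forms by Proposition \ref{cusp}, and they are independent by Lemma \ref{indep}(1).
\end{proof}

\section{Moduli of $(1,d)$-polarized surfaces for $d\leq7$}\label{secrat}

\subsection{Genus two curves and theta-null maps}
A general $B$ is the Jacobian of a double cover $C\to\P^1=\P(T_0B)$ branched at six points $e_1,\dots,e_6$. An odd characteristic corresponds to a branch point, and an even one to a partition of the branch points into two triples. We use Thomae's two formulas \cite{Th,Ei}, in the following form.
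\begin{itemize}
\item[(T1)] The fourth power of the even theta constant of a partition $I\sqcup I'$ is
$$\pm\prod_{i<j\in I}(e_i-e_j)\prod_{i<j\in I'}(e_i-e_j),$$
up to a factor that does not depend on the partition.
\item[(T2)] The quotient of the differentials at the origin of the odd theta functions attached to $e_1$ and $e_2$ is the function
$$\mu\,\frac{x-e_1}{x-e_2},\qquad\text{where}\quad\mu^4=\pm\prod_{j\geq3}\frac{e_2-e_j}{e_1-e_j}.$$
In particular, the product of its values at $e_3,\dots,e_6$ is $\pm1$.
\end{itemize}

A point $p\in B$ of order three corresponds to an equation
$$C:\ y^2=G^2-\lambda H^3,$$
with $G,H$ binary forms of degrees $3$ and $2$. Namely, $p$ is the class of $\mathfrak d=\{H=0,\ y=G\}$ minus a canonical divisor. The computation below is modelled on that of the Weil pairing in \cite[Section 2]{BFT}.

\begin{Lemma}\label{kummer}
Suppose that the generic point of $\R_3^\pm$ is given by such an equation over a field $k\supset\C(\R^\pm_3)$. Then the pull-back to $k$ of the cover $\A_3^\pm\to\R_3^\pm$ is $t^3=\Res(H,G)/\lambda$.
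\end{Lemma}
\begin{proof}
The level structure contains the point $Z\cdot\T(0,\frac13)$ of $A$, which lies over $p$. The generator $Z\mapsto Z+\diag(0,6)$ of the Galois group in Lemma \ref{cyclic} moves it by $(0,2)$, a generator of the kernel of $A\to B$. So our cover is the fiber of $A\to B$ over $p$.

The isogeny $A\to B$ is the \'etale triple cover defined by $p\in B=\mathrm{Pic}^0(B)$. Let $l$ be a general linear form. The divisor of $\varphi=(y-G)/l^3$ is three times a representative of $p$. Hence the fiber over the class of a degree zero divisor $\mathfrak e$, disjoint from the divisor of $\varphi$, is obtained by extracting a cube root of $\varphi(\mathfrak e)$ \cite{Sc}. Take $\mathfrak e=\mathfrak k-\bar{\mathfrak d}$, where $\mathfrak k$ is a general canonical divisor and $\bar{\mathfrak d}=\{H=0,\ y=-G\}$. It represents $p$. Now $\varphi(\mathfrak k)$ is a value of $\lambda H^3/l^6$, and $\varphi(\bar{\mathfrak d})=4\Res(H,G)/\Res(H,l)^3$.
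\end{proof}

If $[k:\C(\R_3^\pm)]$ is prime to $3$ and $\Res(H,G)/\lambda$ lies in $\C(\R_3^\pm)$, the same equation defines the cover over $\C(\R_3^\pm)$ itself. This is because an element that becomes a cube in $k$ is already a cube.

For $d\geq5$ a general point of $\A_2(1,d)^{lev}$ determines a Heisenberg invariant surface $A\subset\P^{d-1}$. Let $\P_\pm$ be the eigenspaces of the involution $x_i\mapsto x_{-i}$. The theta-null map identifies the fiber of $\A_d^\pm\to\A_2(1,d)^{lev}$ with $A\cap\P_\pm$ \cite{BM16}. It dominates $\P_\pm$ for $\A_6^+$ and $\A_7^+$ by Lemma \ref{indep}(1). The same holds for $\A_5^\pm$, whose theta constants are among those of type $(1,10)$.

\subsection{Polarizations of type $(1,d)$ with $d$ odd}

\subsubsection{The cases $d=1$ and $d=3$}

\begin{Proposition}\label{13}
The moduli spaces $\A_1^\pm$ and $\A_3^\pm$ are rational.
\end{Proposition}
\begin{proof}
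Putting the marked branch point at infinity shows that $\A_1^-$ is birational to $\P(2,3,4,5)$. The space of six ordered points on $\P^1$ is birational to the Segre cubic \cite{DO}, and $\A_1^+$ is birational to its quotient by the stabilizer $S_3\wr S_2$ of a node. Projecting from the node we obtain $\P(V\oplus V)$, where $V$ is the two-dimensional representation of $S_3$. The invariants of $S_3\times S_3$ form a polynomial ring $\C[a_2,a_3,b_2,b_3]$. The remaining involution and the scalars act diagonally on the $a_i\pm b_i$, so the quotient is rational.

For $\R_3^-$ we order the roots of $H$, and put them and the marked branch point at $0,\infty,1$. The curve is then uniquely of the form
$$y^2=G^2-x^3,\qquad G=g_0+g_1x+g_2x^2+g_3x^3,\qquad G(1)=1.$$
Exchanging the roots of $H$ reverses the coefficients of $G$. Hence
$$\C(\R_3^-)=\C\big(g_0+g_3,\ g_0g_3,\ (g_0-g_3)(g_1-g_2)\big).$$
By Lemma \ref{kummer}, $\C(\A_3^-)$ is obtained by adjoining a cube root of $g_0g_3$, so it is rational.

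For $\R_3^+$ the curve is $y^2=F_1F_2=G^2-\lambda H^3$, with $F_1,F_2$ cubics. Order the $F_i$ and the roots of $H$, and take $H=x$. The quadratic form $\Phi=s_1^2F_1+2s_1s_2G+s_2^2F_2$ in $s_1,s_2$ has determinant $-\lambda x^3$. So its coefficients of $x^3$ and $x^0$ are squares $\xi^2$ and $\eta^2$ of linear forms. If these forms are independent, write $\Phi=\alpha\xi^2+2\beta\xi\eta+\alpha'\eta^2$, with $\alpha,\beta,\alpha'$ polynomials in $x$. The condition that $\alpha\alpha'-\beta^2$ be a constant times $x^3$ forces
$$\alpha=x^2(x+u^2),\qquad\beta=x(u+vx),\qquad\alpha'=1+v^2x,$$
that is, $\Phi=(\eta+ux\xi)^2+x(v\eta+x\xi)^2$. The quantities $k=uv$ and $w_i=u^3\xi_i/\eta_i$, where $\xi_i,\eta_i$ are the coefficients of $s_i$, do not change when we change the signs of $\xi,\eta$ or rescale $x,s_1,s_2$. Using these rescalings we reach the normal form
$$F_i=(1+w_ix)^2+x(k+w_ix)^2,\qquad G=(1+w_1x)(1+w_2x)+x(k+w_1x)(k+w_2x),$$
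with $\lambda=-(w_1-w_2)^2(k-1)^2$. For general parameters this curve is smooth. We obtain a three-dimensional family, so it is dense in $\R_3^+$, and our genericity assumptions are justified.

The two changes of ordering fix $k$, and act by $w_1\leftrightarrow w_2$ and by $w_i\mapsto k^3/w_i$. Put $w=w_1+w_2$ and $S=w^2/(w_1w_2)$. The second involution fixes $S$ and sends $w$ to $k^3S/w$, so
$$\C(\R_3^+)=\C\big(k,\ S,\ w+k^3S/w\big).$$
Since $\Res(H,G)=\pm w_1w_2$, Lemma \ref{kummer} shows that $\C(\A_3^+)$ is obtained by adjoining a cube root of $(S-4)(k-1)^2$. This root replaces the generator $S$.
\end{proof}

\subsubsection{The case $d=5$}

\begin{Proposition}\label{5}
The moduli spaces $\A_5^\pm$ are rational.
\end{Proposition}
\begin{proof}
Let $\mathcal E$ be the Horrocks--Mumford bundle on $\P^4$. Taking the zero locus of a section gives a birational map from $\P H^0(\mathcal E)=\P^3$ to $\A_2(1,5)^{lev}$ \cite{HM}. Hence $\A_5^\pm$ is birational to the variety of the pairs $(s,x)$, where $s$ lies in a dense open subset of $\P H^0(\mathcal E)$, $x\in\P_\pm$ and $s(x)=0$. This variety dominates $\P_\pm$, and the condition $s(x)=0$ is linear in $s$. So its generic fiber is an open subset of a projective space over $\C(\P_\pm)$.
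\end{proof}

\subsubsection{The case $d=7$}
Let $F=a^3b+b^3c+c^3a$ be the Klein quartic. A general point of $\A_2(1,7)^{lev}$ is determined by the six points $A\cap\P^2_-$, which form a polar hexagon of $F$ \cite[Proposition 5.4, Corollary 5.6]{GP1}. The space $\A_7^-$ is birational to the variety $\VSP_6(F,6)$ of polar hexagons with a marked side \cite[Theorem 2]{BM16}.

\begin{Theorem}\label{7odd}
The moduli space $\A_7^-$ is birational to the threefold
$$X=\{a_1b_1a_2^2+a_1^2a_2b_2+b_1c_1b_2^2+b_1^2b_2c_2+c_1a_1c_2^2+c_1^2c_2a_2=0\}\subset\P^2\times\P^2.$$
In particular it is not rational.
\end{Theorem}
\begin{proof}
We use \cite[Propositions 2.12 and 2.14]{BM18}. The threefold $X$ is smooth, and its first projection is a conic bundle with smooth sextic discriminant. A general point $(l_1,l_2)\in X$ is a pair of sides of a unique polar hexagon. Marking $l_1$ gives a dominant map $X\dashrightarrow\VSP_6(F,6)$ of degree five, which commutes with the projections $l_1$ to $\P^2$.

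Let $k=\C(\P^2)$, and let $Q,Q'$ be the smooth projective models of the two generic fibers. We have a $k$-morphism $Q\to Q'$ of degree five, so both curves are geometrically integral of genus zero. Its graph defines a line bundle of bidegree $(5,1)$ on $Q\times Q'$. Tensoring with the pull-back of $\omega_Q^{\otimes2}$ gives a line bundle of bidegree $(1,1)$ defined over $k$. Since $k$ is infinite, this bundle has a section over $k$ with smooth zero locus, which is the graph of an isomorphism $Q\cong Q'$. Hence $X$ and $\VSP_6(F,6)$ are birational.

By the Lefschetz theorem $X$ has Picard number two. So it is a standard conic bundle over $\P^2$ with discriminant of degree six, and it is not rational by \cite[Th\'eor\`eme 4.9]{Be}.
\end{proof}

\begin{Theorem}\label{7even}
The theta-null map $\A_7^+\dashrightarrow\P^3_+$ is birational.
\end{Theorem}
\begin{proof}
For $P\in\P^6$ let $R(P)=(P_{i+j}P_{i-j})_{0\leq i,j\leq3}$, a block of the matrix introduced in \cite[Section 6]{GP2}. On $\P^3_+$ it is symmetric, and its determinant is nonzero since it contains the monomial $x_0^5x_1x_2x_3$. On $\P^2_-$ it is skew, and its entries above the diagonal are, up to sign, the six quadratic monomials. Thus $R$ maps $\P^2_-$ isomorphically onto a Veronese surface in the $\P^5$ of skew matrices.

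For $0\leq i\leq3$ and $s\in\frac12\Z^2/\Z^2$ let $U(z)_{i,s}=\theta[((0,i/7)+s,0)](2Z,2z)$, and put $U=U(0)$. If $P=(\theta_k(Z,z))_k$, the addition formula reads $R(P)=U(z)\,\T U$. Consider the $2$-torsion point $z=Z\alpha+7\beta$, with $\alpha,\beta\in\{0,\frac12\}^2$. From the series we see that $U(z)$ is proportional to $UQ_{\alpha\beta}$, where $Q_{\alpha\beta}$ has the entry $(-1)^{4s\cdot\beta}$ in position $(s+\alpha,s)$, and zero elsewhere. In particular, for the theta-null point $x$ we have $R(x)=U\,\T U$. Since the theta-null map is dominant, $U$ is invertible for general $Z$.

The points $y_1,\dots,y_6$ of $A\cap\P^2_-$ correspond to the six skew matrices $Q_{\alpha\beta}$. With $X_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $X_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $W=X_1X_2$, these are
$$W\otimes1,\ X_1\otimes W,\ X_2\otimes W\qquad\text{and}\qquad1\otimes W,\ W\otimes X_1,\ W\otimes X_2.$$
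The two triples are bases of the two simple ideals of $\mathfrak{so}_4$. Now $M\mapsto MR(x)^{-1}$ identifies the skew matrices with the Lie algebra $U\mathfrak{so}_4U^{-1}$, and this identification depends only on $x$. So $x$ determines the two ideals. After renumbering, it therefore determines the unordered pair of planes
$$\langle R(y_1),R(y_2),R(y_3)\rangle,\qquad\langle R(y_4),R(y_5),R(y_6)\rangle.$$

For general $A$ no three of the $y_i$ are collinear. Otherwise all six would be, because the monodromy group on them is $Sp_4(\F_2)=S_6$, and the $R(y_i)$ would be linearly dependent. A plane spanned by the images of three non-collinear points meets the Veronese surface only in those points. Hence $x$ determines $\{y_1,\dots,y_6\}$, and so it determines $A$ with its level structure. It also determines the point of $\A_7^+$ over $A$, which is $x\in A\cap\P^3_+$ itself.
\end{proof}

\subsection{Polarizations of type $(1,d)$ with $d$ even}

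\subsubsection{The case $d=2$}

\begin{Proposition}\label{2}
The moduli spaces $\A_2^\pm$ of type $(1,2)$ are rational.
\end{Proposition}
\begin{proof}
The space $\R_2^\pm$ parametrizes curves with an ordered pair of characteristics of the given parity. By Lemma \ref{cyclic} the four points of a general fiber of $\A_2^\pm\to\R_2^\pm$ multiply $\theta_1/\theta_0$ by the fourth roots of unity.

In the odd case $\xi=d\theta_1(0)/d\theta_0(0)$ is a coordinate on $\P^1$. By (T2) the curve is
$$y^2=\xi(\xi^4+a\xi^3+b\xi^2+c\xi\pm1).$$
The functions $a,b,c$ determine the point of $\R_2^-$ and separate the four points over it. So $\C(\A_2^-)=\C(a,b,c)$.

In the even case the two partitions can be written as $\{1,3,4\,|\,2,5,6\}$ and $\{2,3,4\,|\,1,5,6\}$. Their stabilizer in $S_6$ is generated by $(34)$, $(56)$ and $(12)(35)(46)$. Put $e_1=0$ and $e_2=\infty$. Let $h_0+x+h_2x^2$ have roots $e_3,e_4$, and let $h_0'+x+h_2'x^2$ have roots $e_5,e_6$. The invariants under rescaling of $x$ are generated by $q=h_0h_2$, $r=h_0h_2'$ and $r'=h_2h_0'$. The third generator of the stabilizer acts by $h_0\leftrightarrow h_2'$, $h_2\leftrightarrow h_0'$. It fixes $r,r'$ and sends $q$ to $rr'/q$, so
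$$\C(\R_2^+)=\C(r,\ r',\ q+rr'/q).$$
By (T1) we have $(x_1/x_0)^4=\pm r'/r$. Adjoining $x_1/x_0$ therefore gives a rational field.
\end{proof}

\subsubsection{The case $d=4$}

\begin{Proposition}\label{4}
The moduli spaces $\A_4^\pm$ are rational.
\end{Proposition}
\begin{proof}
Let $B'=A/K(L)[2]$. It is principally polarized, with period matrix $\diag(1,\frac12)\,Z\,\diag(1,\frac12)$. Up to constants, the sections $\theta_0\pm\theta_2$ and $\theta_1\pm\theta_3$ are the pull-backs of the theta functions of $B'$ with characteristics
$$\big(\eps+(0,\alpha),\ \eps+(0,\beta)\big),\qquad\alpha,\beta\in\{0,\tfrac12\}.$$
Three of them, say $\vartheta_1,\vartheta_2,\vartheta_3$, have the parity of $L$, and the fourth has the opposite parity.

Let $\mathcal S^\pm$ be the moduli space of $B'$ with these four ordered characteristics. Such a datum determines $(A,L)$ and a basis of $K(L)[2]$. There are $8$ level structures inducing this basis, each of them has $4$ symmetric theta structures, and $-1$ identifies the $32$ choices in pairs. Hence $\A_4^\pm\to\mathcal S^\pm$ has degree at most $16$.

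The four characteristics form a coset of a non-isotropic plane in $B'[2]$. This plane consists of the differences of three Weierstrass points, whose images $e_1,e_2,e_3$ we fix at $0,1,-1$.

In the odd case $\vartheta_i$ corresponds to $e_i$. So $\mathcal S^-$ is birational to the $\P^3$ of the cubics $g$ with roots $e_4,e_5,e_6$. For $i=1,2$ write
$$\frac{d\vartheta_i(0)}{d\vartheta_3(0)}=u_i\,\frac{x-e_i}{x-e_3}.$$
The $u_i$ are rational functions on $\A_4^-$, and by (T2) $u_i^4$ is a constant times $g(e_3)/g(e_i)$.

In the even case the odd characteristic is another branch point $e_6$, and $\vartheta_i$ corresponds to the partition containing the triple $\{i,4,5\}$. So $\mathcal S^+$ is birational to $\P^1\times\P^2$, with coordinates $e_6$ and the quadric $h$ with roots $e_4,e_5$. The $u_i=\vartheta_i(0)/\vartheta_3(0)$ are rational functions on $\A_4^+$, and by (T1) $u_i^4$ is $h(e_i)/h(e_3)$ times a function of $e_6$.

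In both cases $\C(\mathcal S^\pm)=\C(u_1^4,u_2^4,v)$ for a suitable $v$. The subfield $\C(u_1,u_2,v)$ of $\C(\A_4^\pm)$ has degree $16$ over it, so it is the whole field.
\end{proof}

\subsubsection{The case $d=6$}

\begin{Proposition}\label{6}
The moduli spaces $\A_6^\pm$ are rational.
\end{Proposition}
\begin{proof}
An element of $\Gamma_2^-\cap\Gamma_3^-$ lies in $\widetilde\Gamma_6^-$ and has $\zeta^9=\zeta^4=1$ in Lemma \ref{cyclic}. So $\Gamma_6^-=\Gamma_2^-\cap\Gamma_3^-$. Since $-I\in\Gamma_2^-$, the field $\C(\A_6^-)$ is the compositum of $\C(\A_2^-)$ and $\C(\A_3^-)$.

A point of $\R_6^-$ is a curve $y^2=G^2-H^3$ with two ordered branch points, which we put at $0$ and $\infty$. The extreme coefficients of $(H,G)$ then have the form $(\mu^2,\mu^3)$ and $(\nu^2,\nu^3)$. There is a unique rescaling of $x$ and of $(H,G)$ that makes $\mu=\nu=1$. Hence $\C(\R_6^-)=\C(h,b,c)$, where
$$H=1+(2-h)x+x^2,\qquad G=(1+x)H+x(b+cx).$$
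We find $G^2-H^3=xg(x)$, where the quartic $g$ has extreme coefficients $h+2b$ and $h+2c$. Moreover $\Res(H,G)=(b-c)^2+hbc$. By (T2) and Lemma \ref{kummer} we get $\C(\A_6^-)=\C(h,b,c,u,t)$, with
$$u^4=\frac{h+2b}{h+2c},\qquad t^3=(b-c)^2+hbc.$$
Put $\beta=b/c$ and $\tau=t/c$. The first equation gives $h=ch_0$ with $h_0\in\C(u,\beta)$. The second becomes $c(\tau^3-\beta h_0)=(\beta-1)^2$. So $\C(\A_6^-)=\C(u,\beta,\tau)$.

For the even case consider the cubics
$$f_0=x_0^3+x_2^3+x_4^3,\qquad f_1=x_1^2x_4+x_3^2x_0+x_5^2x_2,$$
$$f_2=x_1x_2x_3+x_3x_4x_5+x_5x_0x_1,\qquad f_3=x_0x_2x_4,$$
and let $f_i'$ be obtained from $f_i$ by shifting all indices by one. For a Heisenberg invariant surface $A\subset\P^5$, let $W_A\subset\C^4$ be the space of the $(c_i)$ such that $\sum c_if_i$ and $\sum c_if_i'$ vanish on $A$. Gross and Popescu \cite[Section 4]{GP1} proved that $\dim W_A=2$ for general $A$, and that $A\mapsto W_A$ maps $\A_2(1,6)^{lev}$ birationally onto a quadric threefold in the Grassmannian.

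At the point $(1:0:0:t:0:0)\in\P^3_+$ the vectors $(f_i)$ and $(f_i')$ are $(1,t^2,0,0)$ and $(t^3,t,0,0)$. So they are independent at a general point of $\P^3_+$, and in particular at the theta-null point $x$ of a general point of $\A_6^+$. Then $W_A$ is their annihilator. Hence $x$ determines $A$, and the theta-null map $\A_6^+\dashrightarrow\P^3_+$ is birational.
\end{proof}

\subsection{Proof of the main theorems}
Theorem \ref{gt} gives the last item of Theorem \ref{main}. The spaces $\A_d^\pm$ with $d\leq6$ are rational by Propositions \ref{13}, \ref{5}, \ref{2}, \ref{4} and \ref{6}. The space $\A_7^+$ is rational by Theorem \ref{7even}, and $\A_7^-$ is not rational by Theorem \ref{7odd}. The remaining assertions of Theorem \ref{main} are the results quoted in the introduction. Theorem \ref{main7} consists of Theorems \ref{7odd} and \ref{7even} and Proposition \ref{722}. \qed

\end{document}
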